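# Spatio-temporal count autoregression with many locations: dimension-free quasi-likelihood inference

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study linear and log-linear Poisson-STARMA processes observed at $p$ locations and $T$ times. Asymptotic normality of their quasi-maximum likelihood estimator is known for fixed $p$. We prove it uniformly in $p$, the weight matrices and the copula, allowing feedback terms and covariates. The validity of Wald tests is governed by a Hölder exponent of the copula and by the initial values of the feedback process. In the first-order linear model with conditionally independent locations, the usual estimator has its nominal normal limit if and only if $p=o(T)$. Omitting $O(\log p)$ initial terms of the quasi-likelihood allows exponentially many locations, and this order is optimal for the estimator. A modified estimator covers the same range when every location has its own intercept.

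***Keywords—*** copula, high dimension, incidental parameters, INGARCH, space time data, Wald test

## 1 Introduction

Counts of infections or crimes are often recorded at so many locations that the dimension $p$ is comparable to, or larger than, the number $T$ of observation times. Maletz, Fokianos and Fried (2024), abbreviated MFF, analyse 412 districts over 903 weeks and 552 census block groups over 72 months. For such data they propose Poisson space-time autoregressive moving-average (PSTARMA) processes, which are implemented in Maletz et al. (2026).

The main theoretical result of MFF, which builds on Fokianos et al. (2020), concerns the quasi-maximum likelihood estimator (QMLE). It is strongly consistent and asymptotically normal for **fixed** $p$, under a spectral norm condition. This condition holds when the absolute values of the dynamic coefficients sum to less than $1/\sqrt\tau$, where $\tau\ge1$ is the largest column sum of the weight matrices. The version with covariates is conjectured there.

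Debaly and Truquet (2019) give weaker stationarity conditions, also for fixed $p$. For growing $p$, the closest work is that of Armillotta and Fokianos (2023, 2024). They treat models without feedback and obtain $\sqrt{pT}$-normality, assuming mixing errors and the convergence of normalised information matrices. Pan and Pan (2024) allow a first-order feedback term in a threshold network model and rely on limit theorems for weakly dependent random fields. A bias caused by initial values is known for panel ARMA–GARCH models (Su and Zhu, 2024). So is a bias caused by individual intercepts in nonlinear panels (Fernández-Val and Weidner, 2016).

We remove the restriction to fixed $p$ for linear and log-linear models of any order, with coefficient sum less than $1$.

1. The normal approximation of MFF holds uniformly in $p$, the weights and the copula, and with bounded covariates (Theorem 1). We assume neither mixing, nor spatial decay, nor convergence of the information.
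2. Wald tests are valid at the actual rate of the estimator, whether this is $\sqrt T$, $\sqrt{pT}$ or in between, under two explicit conditions (Theorem 2).
3. Neither condition can be dropped, and both are of essentially the right order (Theorem 3).
4. The same inference is possible with $p$ unknown intercepts (Theorem 4).
5. Without feedback and with conditionally independent locations, $pT\to\infty$ suffices (Theorem 5).

Section 2 introduces the models and Section 3 states the results on inference. Section 4 gives a summary. All proofs are in the Supplementary Material.

### Notations

We write $|\cdot|$ for the Euclidean or Frobenius norm, $|\cdot|_\infty$ for the row sum norm, and $\|\zeta\|_k=(\mathbb E|\zeta|^k)^{1/k}$. The symbol $\succeq$ is the order of symmetric matrices, and $\partial$ or a dot denotes a derivative with respect to the parameter.

The model orders, the parameter space and the true parameter are fixed. The dimension $p$, the weights, the covariates and the copula may depend on $T$ in any way. Positive constants $c,C,C_k$ depend on none of these, nor on $T$.

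## 2 Methodology

### 2.1 Assumptions

Let $N_t=(N_{1,t},\dots,N_{p,t})$, $t\in\mathbb Z$, be i.i.d. vectors of unit-rate Poisson processes, and let $\mathcal F_t=\sigma(N_s,s\le t)$. The counts are
$$Y_{i,t}=N_{i,t}(\lambda_{i,t}),$$
with $\mathcal F_{t-1}$-measurable intensities. The components of $N_t$ may be dependent in any way. In the construction of Fokianos et al. (2020), used by MFF, the $l$-th waiting times are $-\log U_{i,l}$, where the vectors $(U_{i,l})_i$ are independent draws from a copula. We call the law of $N_t$ the copula in general.

A number $\kappa\in[1,p]$ is a *Hölder exponent* of the copula if
$$\mathbb E\prod_{i=1}^pF_i(N_{i,t})\le\prod_{i=1}^p\|F_i(N_{i,t})\|_\kappa\qquad\text{for all measurable }F_i\ge0. \tag{1}$$
It suffices to check (1) for one draw from the copula. It then extends to finitely many draws by applying it to one draw at a time, and to infinitely many by martingale convergence. The following values are admissible.

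- $\kappa=p$ for every copula, by Hölder's inequality.
- $\kappa=1$ under independence.
- $\kappa=\chi$ if the locations split into $\chi$ classes, each consisting of independent processes. This is again Hölder's inequality; compare Janson (2004).
- $\kappa=\lambda_{\max}(\Gamma)$ for a Gaussian copula with correlation matrix $\Gamma$. Indeed, Chen et al. (2015, Theorem 1) prove (1) for the coordinates of an $\mathcal N(0,\Gamma)$ vector whenever $\kappa I\succeq\Gamma$.

Some statements use a non-degeneracy condition.

**(D)** The $N_{i,t}$, $i\le p$, are conditionally independent given a latent variable $M$. The probabilities $\pi_i(x)=\mathbb P(N_{i,t}(x)=0\mid M)$ satisfy $\mathbb E[\pi_i(x)(1-\pi_i(x))]\ge v(x)$ for a fixed continuous $v>0$ on $(0,\infty)$.

Independence satisfies (D). So does a Gaussian copula with $\Gamma\succeq cI$, by splitting off independent $\mathcal N(0,c)$ parts. So does any fixed Archimedean family with a frailty representation, with $M$ the sequence of frailties. This includes the Clayton, Frank and Joe copulas used by MFF.

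### 2.2 Linear and Log-Linear Poisson-STARMA Models

Let $W^{(0)}=I_p$, and let $W^{(1)},W^{(2)},\dots$ be non-negative matrices with unit row sums. Both models have the form
$$\eta_t=X_t\gamma+\sum_{j=1}^qA_j\eta_{t-j}+\sum_{j=1}^rB_ju_{t-j},\qquad A_j=\sum_\ell\alpha_{j\ell}W^{(\ell)},\quad B_j=\sum_\ell\beta_{j\ell}W^{(\ell)}. \tag{2}$$
In the *linear* model, $\eta_t=\lambda_t$ and $u_t=Y_t$. In the *log-linear* model, $\eta_t=\log\lambda_t$ and $u_t=\log(1+Y_t)$, componentwise.

The deterministic matrix $X_t$ has a fixed number of columns, which contain the intercept and the spatially lagged covariates. Covariates independent of $(N_t)$ are covered by conditioning. The parameter is $\theta=(\gamma,\alpha,\beta)\in\mathbb R^K$, with true value $\theta_0$.

**(A1)** The entries of $X_t$ are bounded by $C$, and $\phi:=\sum|\alpha_{j\ell}|+\sum|\beta_{j\ell}|<1$ at $\theta_0$.

**(A2)** The parameter space $\Theta$ is convex and compact, $\theta_0$ is interior, and $\sum|\alpha_{j\ell}|<1$ on $\Theta$. In the linear model, all $\alpha_{j\ell},\beta_{j\ell}$ are non-negative and all entries of $X_t\gamma$ are at least $c$ on $\Theta$.

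### 2.3 Properties

**Proposition 1.** *Under (A1) and (A2), equation (2) has a unique solution with $\eta_t$ measurable with respect to $\mathcal F_{t-1}$ and $\sup_{i,t}\mathbb E|\eta_{i,t}|<\infty$. For every $k$, the $L^k$-norms of $Y_{i,t}$, $\lambda_{i,t}$ and $1/\lambda_{i,t}$ are at most $C_k$. If $X_t$ does not depend on $t$, the solution is stationary and ergodic.*

For fixed $p$, stationarity under $\phi<1$ is due to Debaly and Truquet (2019). They also show that the condition is necessary for an integrable stationary linear process. What we need is the uniformity of the bounds; see Armillotta and Fokianos (2024) for the case $q=0$.

For $\theta\in\Theta$, let $\eta_t(\theta)$ be the solution of (2) driven by the actual sequence $(u_s)$, and let $\lambda_t(\theta)$ be the corresponding intensity. Fix a *burn-in* $0\le m\le T/2$ and put $n=T-m$. Write $\operatorname{avg}$ for the average over $1\le i\le p$ and $m<t\le T$. We assume identifiability in the following form.

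**(A3)** $\operatorname{avg}\mathbb E\{\eta_{i,t}(\theta)-\eta_{i,t}(\theta_0)\}^2\ge c|\theta-\theta_0|^2$ for all $\theta\in\Theta$.

Let $Z_t$ be the $p\times K$ matrix formed by $X_t$ and the vectors $W^{(\ell)}\eta_{t-j}$ and $W^{(\ell)}u_{t-j}$ occurring in (2). Call matrices $M_\ell$ *uniformly independent* if $|\sum h_\ell M_\ell|^2\ge cp|h|^2$ for all $h$.

**Proposition 2.** *Assume (A1), (A2) and bounded column sums of the weight matrices.*

*(a) If $(np)^{-1}\sum_{t>m}\mathbb EZ_t'Z_t\succeq cI$, then (A3) holds for large $T$.*

*(b) Let $q=r=1$ and $X_t=\mathbf 1_p$, and assume (D). The hypothesis of (a) holds if the families $\{W^{(\ell)}\}$ and $\{W^{(\ell)}B_1\}$ are each uniformly independent. This is the case on square grids with one four-neighbour matrix $W^{(1)}$ and $B_1\neq0$.*

## 3 Model Estimation and Inference

### 3.1 Quasi Maximum Likelihood Estimation

We observe $Y_t$ for $1-\max(q,r)\le t\le T$. Let $\tilde\eta_t(\theta)$, $t\ge1$, be computed from (2) with any of the three initialisations of MFF: zero, $u_t$, or the transformed sample mean. A tilde marks any quantity computed in this way. The QMLE $\hat\theta$ maximises
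$$\tilde Q(\theta)=\operatorname{avg}\{Y_{i,t}\log\tilde\lambda_{i,t}(\theta)-\tilde\lambda_{i,t}(\theta)\}$$
over $\Theta$. The estimator of MFF is the case $m=0$.

Put $g_{i,t}=\partial\log\lambda_{i,t}(\theta_0)$, $\varepsilon_{i,t}=Y_{i,t}-\lambda_{i,t}$ and
$$s_t=\frac1p\sum_ig_{i,t}\varepsilon_{i,t},\qquad H=\operatorname{avg}\mathbb E\lambda_{i,t}g_{i,t}g_{i,t}',\qquad G=\frac1n\sum_{t>m}\mathbb Es_ts_t',\qquad\Sigma=H^{-1}GH^{-1}.$$
The estimators $\hat H,\hat G,\hat\Sigma$ are obtained by dropping the expectations and evaluating the tilde versions at $\hat\theta$.

Initial values are forgotten at a geometric rate $\rho<1$ that depends only on $\Theta$ and $q$ (Lemma S.1). If $q=0$, read $\rho^m$ as $0$.

**Theorem 1.** *Assume (A1)–(A3) and let $T\to\infty$. Then $\hat\theta\to\theta_0$ almost surely, and*
$$\hat\theta-\theta_0=O_P\big(\sqrt{\kappa/(pT)}+\rho^m/T\big).$$
*The matrix $\Sigma$ is bounded and $\hat\Sigma-\Sigma\to0$ in probability. The Prokhorov distance between the law of $\sqrt n(\hat\theta-\theta_0)$ and $\mathcal N(0,\Sigma)$ tends to zero.*

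There is no condition on $p$ or on the copula. For fixed $p$, the choices $X_t=\mathbf 1_p$ and $X_t=I_p$ give the homogeneous and inhomogeneous models of MFF.

### 3.2 Testing of linear hypotheses

If the locations are weakly dependent, $\Sigma$ tends to zero, and tests require a finer statement. Let $L$ be a fixed $K_1\times K$ matrix of rank $K_1$. Put $\Omega=L\Sigma L'$ and $\hat\Omega=L\hat\Sigma L'$, and let $\omega$ be the smallest eigenvalue of $\Omega$.

**Theorem 2.** *Assume (A1)–(A3), let $T\to\infty$, and suppose that for some $\epsilon>0$*
$$\textbf{(C1)}\quad\frac{\kappa}{p\,\omega}=O(T^{1-\epsilon}),\qquad\qquad\textbf{(C2)}\quad\rho^{2m}=o(T\omega).$$
*Then*
$$\sqrt n\,\Omega^{-1/2}L(\hat\theta-\theta_0)\xrightarrow{D}\mathcal N(0,I),\qquad\Omega^{-1/2}\hat\Omega\,\Omega^{-1/2}\xrightarrow{P}I.$$
*Hence the Wald statistic $n(\hat\theta-\theta_0)'L'\hat\Omega^{-1}L(\hat\theta-\theta_0)$ converges in distribution to $\chi^2(K_1)$.*

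**Corollary 1.** *Under (A1)–(A3) and (D), $\omega\ge c/p$. Thus (C1) and (C2) hold for every $L$ if*
$$\kappa=O(T^{1-\epsilon})\qquad\text{and}\qquad p\rho^{2m}=o(T).$$

The test does not require knowledge of $\kappa$. Three cases are worth noting.

- **Any copula and any $p$.** Since $\kappa\le p$, Theorem 2 applies with $m=0$ whenever $\omega\ge T^{-1+\epsilon}$.
- **Any copula satisfying (D).** All Wald tests are valid with $m=0$ if $p=O(T^{1-\epsilon})$.
- **Bounded $\kappa$ and (D).** The rate is $\sqrt{pT}$. The burn-in $m=\lceil\log p/(2\log(1/\rho))\rceil$ makes all Wald tests valid for $p\le e^{cT}$. Without feedback, $p$ is unrestricted.

### 3.3 Sharpness of the conditions

One might hope that Theorem 2 holds without (C1) and (C2). This is false even in the simplest models.

**Theorem 3.** *Assume (A1)–(A3) and let $T\to\infty$. In (a) and (b), consider the linear model with $q=r=1$, $X_t=\mathbf 1_p$ and independent $N_{i,t}$. Use the initialisation $\tilde\lambda_0=Y_0$ recommended by MFF.*

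*(a) For $m=0$ and arbitrary weight matrices, $\sqrt T\,\Sigma^{-1/2}(\hat\theta-\theta_0)\xrightarrow{D}\mathcal N(0,I)$ if and only if $p/T\to0$.*

*(b) Let all spatial orders be zero. Then $\hat\theta-\theta_0=O_P((pT)^{-1/2})$ requires $p\,\alpha_{10}^{4m}=O(T)$. In particular, no choice of burn-in gives this rate unless $\log p=O(T)$.*

*(c) There is a model satisfying (D) and (C2), with $p=T$ and $\kappa/(p\omega)=O(T)$, in which $\sqrt T\,\Sigma^{-1/2}(\hat\theta-\theta_0)$ does not converge to $\mathcal N(0,1)$.*

So the exponent in (C1) is optimal, as are the orders of the burn-in and of $\log p$.

### 3.4 Inhomogeneous intercepts

Now replace $X_t\gamma$ in (2) and in (A1)–(A2) by an unknown vector $\delta\in\mathbb R^p$, and let $\theta=(\alpha,\beta)$. Let $f_t(\theta)$ be $\eta_t(\theta)$ without its intercept, and let $\tilde f_t(\theta)$ be its version with zero initial values. Then
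$$\eta_t=b+f_t(\theta_0),\qquad b=\Big(I-\sum_jA_j\Big)^{-1}\delta.$$
We assume that all $b_i$ lie in a fixed non-degenerate compact interval $\mathcal B$, with $\mathcal B\subset(0,\infty)$ in the linear model. Condition (A3) becomes

**(A3′)** $p^{-1}\sum_i\operatorname{Var}\{f_{i,t}(\theta)-f_{i,t}(\theta_0)\}\ge c|\theta-\theta_0|^2$ for all $\theta\in\Theta$.

The conditions of Proposition 2(b) also imply (A3′). Define
$$\begin{aligned}
\text{linear:}\quad&R_{i,t}(\theta)=Y_{i,t}-f_{i,t}(\theta),&&w_{i,t}=1/\{b_i+f_{i,t}(\theta_0)\},\\
\text{log-linear:}\quad&R_{i,t}(\theta)=Y_{i,t}e^{-f_{i,t}(\theta)},&&w_{i,t}=e^{f_{i,t}(\theta_0)}.
\end{aligned}$$
The conditional mean of $R_{i,t}(\theta_0)$ given $\mathcal F_{t-1}$ is the constant $b_i$ or $e^{b_i}$. Let $e_{i,t}$ be $R_{i,t}(\theta_0)$ minus this constant. With derivatives taken at $\theta_0$, put
$$a_i=\frac{\mathbb Ew_{i,t}\dot f_{i,t}}{\mathbb Ew_{i,t}},\qquad V_{i,t}=w_{i,t}(\dot f_{i,t}-a_i),\qquad s_t=\frac1p\sum_iV_{i,t}e_{i,t},\qquad H=-\frac1p\sum_i\mathbb EV_{i,t}\dot R_{i,t}'.$$
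As before, $G=\mathbb Es_ts_t'$ and $\Sigma=H^{-1}GH^{-1}$. Here $s_t$ is the quasi score with the intercepts partialled out. For fixed $p$, $\Sigma$ is therefore the $(\alpha,\beta)$-block of the covariance matrix of MFF.

We eliminate the intercepts using later observations, as is done in panels (Chamberlain, 1992; Arellano and Bover, 1995; Wooldridge, 1997). Split $\{1,\dots,T\}$ into consecutive blocks $I_1,I_2,I_3$ of lengths $m$, $n=T-2m$ and $m$.

1. On $I_1$, maximise the quasi-likelihood with predictor $b+\tilde f_t(\theta)$ over $\Theta\times\mathcal B^p$. Denote the resulting $\theta$ by $\check\theta$.
2. Compute $\check w_{i,t}$ from $\tilde f_{i,t}(\check\theta)$. In the linear model, replace $b_i$ by the point $\check b_i\in\mathcal B$ nearest to the mean of $\tilde R_{i,t}(\check\theta)$ over $I_1$.
3. Let $\check a_i$ be the $\check w$-weighted mean of $\partial\tilde f_{i,t}(\check\theta)$ over $I_1$, and put $\check V_{i,t}=\check w_{i,t}\{\partial\tilde f_{i,t}(\check\theta)-\check a_i\}$.
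4. With $\bar R_i(\theta)$ the mean of $\tilde R_{i,t}(\theta)$ over $I_3$, put
$$\psi_t(\theta)=\frac1p\sum_i\check V_{i,t}\{\tilde R_{i,t}(\theta)-\bar R_i(\theta)\},\qquad\Psi(\theta)=\frac1n\sum_{t\in I_2}\psi_t(\theta).$$

Let $\hat\theta$ minimise $|\Psi|$ over $\{\theta\in\Theta:|\theta-\check\theta|\le T^{-1/4}\}$. Put $\hat H=-\partial\Psi(\hat\theta)$, $\hat G=n^{-1}\sum_{I_2}\psi_t(\hat\theta)\psi_t(\hat\theta)'$ and $\hat\Sigma=\hat H^{-1}\hat G(\hat H^{-1})'$.

**Theorem 4.** *Let $T/\log T\le m\le T/4$. Then Theorem 2 and Corollary 1 hold for this estimator, with (A3′) in place of (A3).*

For bounded $\kappa$ and under (D), this gives centred $\sqrt{pT}$-inference with up to $e^{cT}$ unknown intercepts. If $m=o(T)$, the splitting causes no first-order loss of precision.

### 3.5 Few observation times

We return to the setting of Section 3.1. Without feedback, $Z_t$ is observed and $T$ may stay bounded.

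**Theorem 5.** *Assume (A1) and (A2), $q=m=0$, and independent $N_{i,t}$. Let $pT\to\infty$ in any manner, and suppose that $\big((pT)^{-1}\sum_tZ_t'Z_t\big)^{-1}=O_P(1)$. Then*
$$\sqrt{pT}\,\hat H^{1/2}(\hat\theta-\theta_0)\xrightarrow{D}\mathcal N(0,I).$$

The weights are arbitrary. In particular, a single location may influence all others, in which case $\hat H$ can remain random in the limit.

## 4 Summary

The limit theory for PSTARMA processes extends from a fixed number of locations to an arbitrary one. Wald inference is limited by the Hölder exponent of the copula and by the initial values. We have determined the order of both limitations for the QMLE, and shown that location-specific intercepts impose no further restriction on the order of $\log p$.

Some questions remain open. Theorem 3(b) concerns the QMLE, and we do not know whether another estimator can handle feedback in general when $\log p/T\to\infty$. Condition (A1) covers the whole finite-mean stationarity region of the linear model, but it is only sufficient for the log-linear model. We have not treated boundary parameters or examined finite-sample performance.

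## Literature

Arellano, M. and Bover, O. (1995). Another look at the instrumental variable estimation of error-components models. *J. Econometrics* 68, 29–51.

Armillotta, M. and Fokianos, K. (2023). Nonlinear network autoregression. *Ann. Statist.* 51, 2526–2552.

Armillotta, M. and Fokianos, K. (2024). Count network autoregression. *J. Time Ser. Anal.* 45, 584–612.

Chamberlain, G. (1992). Comment: Sequential moment restrictions in panel data. *J. Bus. Econom. Statist.* 10, 20–26.

Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280, 643–689.

Debaly, Z. M. and Truquet, L. (2019). Stationarity and moment properties of some multivariate count autoregressions. arXiv:1909.11392.

Fernández-Val, I. and Weidner, M. (2016). Individual and time effects in nonlinear panel models with large $N$, $T$. *J. Econometrics* 192, 291–312.

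Fokianos, K., Støve, B., Tjøstheim, D. and Doukhan, P. (2020). Multivariate count autoregression. *Bernoulli* 26, 471–499.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Janson, S. (2004). Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* 24, 234–248.

Le Cam, L. and Yang, G. L. (2000). *Asymptotics in Statistics*, 2nd ed. Springer.

Maletz, S., Fokianos, K. and Fried, R. (2024). Spatio-temporal count autoregression. arXiv:2404.02982.

Maletz, S., Fokianos, K. and Fried, R. (2026). glmSTARMA – An R-package for fitting autoregressive spatio-temporal models following generalized linear models. arXiv:2607.08276.

Pan, Y. and Pan, J. (2024). Modelling volatility of spatio-temporal integer-valued data with network structure and asymmetry. arXiv:2409.01521.

Su, B. and Zhu, K. (2024). Inference for the panel ARMA–GARCH model when both $N$ and $T$ are large. arXiv:2404.18377.

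Wooldridge, J. M. (1997). Multiplicative panel data models without the strict exogeneity assumption. *Econometric Theory* 13, 667–678.

Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. *Proc. Natl. Acad. Sci. USA* 102, 14150–14154.

## S Supplementary Material

### S.1 Stationarity and moments

**Proof of Proposition 1.** We follow the coupling of Debaly and Truquet (2019), taking maxima over the locations. For a unit Poisson process $N$, let $U(x)=N(x)$ in the linear model and $U(x)=\log(1+N(e^x))$ in the log-linear model. In the second case,
$$\frac{d}{dx}\mathbb EU(x)=e^x\,\mathbb E\log\frac{2+N(e^x)}{1+N(e^x)}\le e^x\,\mathbb E\frac1{1+N(e^x)}\le1.$$
Since $U$ is non-decreasing, $\mathbb E|U(x)-U(x')|\le|x-x'|$ in both models.

Put $\bar r=\max(q,r,1)$. Consider two versions of the recursion that share their noise from time $s$ on. Then $D_t=\max_i\mathbb E|\eta_{i,t}-\eta_{i,t}'|$ satisfies
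$$D_t\le\phi\max_{1\le j\le\bar r}D_{t-j},\qquad t\ge s+\bar r. \tag{S-1}$$

Next we bound the moments. In the linear model, $\|Y_{i,t}\|_k\le(1+\epsilon)\|\lambda_{i,t}\|_k+C_{k,\epsilon}$ for every $\epsilon>0$, and we put $M_t=\max_i\|\eta_{i,t}\|_k$. In the log-linear model, $\mathbb Ee^{kU(x)}\le C_ke^{k|x|}$, and we put $M_t=\max_i\log\mathbb Ee^{k|\eta_{i,t}|}$.

Now $|\eta_{i,t}|$ is at most $C$ plus a combination of earlier $|\eta_{j,s}|$ and $u_{j,s}$, with non-negative weights of total $\phi$. Minkowski's inequality in the first case and Hölder's inequality in the second give
$$M_t\le C_k+\phi'\max_{1\le j\le\bar r}M_{t-j}\qquad\text{for some }\phi'<1.$$

Start the recursion from zero at time $-l$. The $M_t$ are then bounded uniformly in $l$. By (S-1), $\eta_{i,t}$ and $u_{i,t}$ converge in $L^1$ as $l\to\infty$. The limit solves (2) and inherits the moment bounds by Fatou's lemma. Uniqueness follows from (S-1). For constant $X_t$, the solution is a fixed function of the shifted i.i.d. sequence, so it is stationary and ergodic. ∎

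### S.2 Auxiliary results

For a function $\zeta_t$ of $(N_s)_{s\le t}$, let $\zeta_t^{[d]}$ be its value when $N_{t-d}$ is replaced by an independent copy, as in Wu (2005). Call a family of such variables *regular* if for each $k$ there is $\rho_k<1$ with
$$\|\zeta_t\|_k\le C_k,\qquad\|\zeta_t-\zeta_t^{[d]}\|_k\le C_k\rho_k^d\quad(d\ge0).$$
The constants must be uniform in all indices, including $i$ and $\theta$.

**Lemma S.1.** *Assume (A1) and (A2). Let $\zeta_t(\theta)$ be a fixed polynomial in $Y_{i,t}$, $\lambda_{i,t}(\theta)^{\pm1}$, $\log\lambda_{i,t}(\theta)$ and their $\theta$-derivatives, or an average of these over $i$. Then $\zeta_t(\theta)$ is regular. For all $k$ and all finite sets $I$ of times,*
$$\Big\|\sup_\theta|\zeta_t|\Big\|_k\le C_k,\qquad\Big\|\sup_\theta|\tilde\zeta_t-\zeta_t|\Big\|_k\le C_k\rho^t,\qquad\Big\|\sup_\theta\Big|\sum_{t\in I}(\zeta_t-\mathbb E\zeta_t)\Big|\Big\|_k\le C_k\sqrt{\#I}.$$
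*The last bound, without the supremum, holds for every regular family.*

*Proof.* By (S-1), the moment bounds and interpolation between $L^1$ and $L^{2k}$, the $u_{i,t}$ are regular. Write
$$\Big(I-\sum_jA_jz^j\Big)^{-1}=\sum_{j\ge0}\Pi_j(\theta)z^j.$$
By (A2), there is $\rho<1$ such that $|\sum_jA_jz^j|_\infty\le1-c$ for $|z|\le1/\rho$ and $\theta$ in a complex neighbourhood of $\Theta$. By Cauchy's estimates, $\Pi_j$ and each of its derivatives have row sum norm $O(\rho^j)$. Since
$$\eta_t(\theta)=\sum_{j\ge0}\Pi_j\Big(X_{t-j}\gamma+\sum_lB_lu_{t-j-l}\Big),$$
the variables $\eta_{i,t}(\theta)$ and their derivatives are regular.

In the linear model, $\lambda_{i,t}(\theta)\ge c$. In the log-linear model, $|\eta_{i,t}(\theta)|$ is at most $C$ plus $C$ times a convex combination of the $u_{j,s}$. By Jensen's inequality it has bounded exponential moments of every order. The mean value theorem and Hölder's inequality now give regularity of $\zeta_t(\theta)$.

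The difference $\tilde\eta_t-\eta_t$ solves the homogeneous recursion. The initial values satisfy the same moment bounds as $u_t$. Hence this difference and its derivatives are $O(\rho^t)$ in each $L^k$, and the same argument gives $\|\tilde\zeta_t-\zeta_t\|_k\le C_k\rho^t$.

Let $P_s=\mathbb E(\cdot\mid\mathcal F_s)-\mathbb E(\cdot\mid\mathcal F_{s-1})$. Then
$$\sum_{t\in I}(\zeta_t-\mathbb E\zeta_t)=\sum_{d\ge0}\sum_{t\in I}P_{t-d}\zeta_t,\qquad\|P_{t-d}\zeta_t\|_k\le\|\zeta_t-\zeta_t^{[d]}\|_k. \tag{S-2}$$
Each inner sum is a martingale, so Burkholder's inequality gives the bound $C_k\sqrt{\#I}$.

Finally, for $k>K$, Morrey's inequality $\sup_\Theta|F|^k\le C_k\int_\Theta(|F|^k+|\partial F|^k)$ allows us to insert the suprema. ∎

**Lemma S.2.** *Let $F_i$ be a centred function of $N_{i,t}$, and let $k\ge2$. Then*
$$\Big\|\sum_iF_i\Big\|_k\le C_k\sqrt\kappa\,\sigma,\qquad\text{where }\sigma^2=\sum_i\|F_i\|_{2k}^2.$$

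*Proof.* Put $M=\sigma/\sqrt\kappa$, and let $F_i^\circ$ be the centred version of $F_i\mathbb 1(|F_i|\le M)$. Then
$$\sum_i\|F_i-F_i^\circ\|_k\le2\sum_i\|F_i\|_{2k}^2/M=2\sqrt\kappa\,\sigma.$$
For $z=\pm1/(2\kappa M)$ we have $|\kappa zF_i^\circ|\le1$, so $\mathbb Ee^{\kappa zF_i^\circ}\le\exp(\kappa^2z^2\|F_i\|_2^2)$. By (1),
$$\mathbb E\exp\Big(z\sum_iF_i^\circ\Big)\le\exp(\kappa z^2\sigma^2)=e^{1/4}.$$
Hence $\|\sum_iF_i^\circ\|_k\le C_k\kappa M=C_k\sqrt\kappa\,\sigma$. ∎

Suppose the $F_i$ also depend on a variable independent of $N_t$ and are conditionally centred given it. The lemma, applied conditionally, together with Minkowski's and Jensen's inequalities gives
$$\Big\|\frac1p\sum_iF_i\Big\|_k\le C_k\sqrt{\kappa/p}\,\max_i\|F_i\|_{2k}. \tag{S-3}$$
Apply this to $g_{i,t}\varepsilon_{i,t}$ and, for $d\ge1$, to $g_{i,t}\varepsilon_{i,t}-(g_{i,t}\varepsilon_{i,t})^{[d]}$. It follows that
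$$\sqrt{p/\kappa}\;s_t\ \text{ is regular.} \tag{S-4}$$

We use two further inequalities. First, for $w>0$ and $\epsilon>0$, the Cauchy–Schwarz inequality gives
$$\mathbb Ewx^2\ge\epsilon\big\{\mathbb Ex^2-\|x\|_4^2\,\mathbb P(w<\epsilon)^{1/2}\big\}. \tag{S-5}$$
Second, assume (D) and let $y_{i,t}$ be $Y_{i,t}$ or $u_{i,t}$. Conditioning on the latent variable shows that, for $\mathcal F_{t-1}$-measurable $x_i$,
$$\operatorname{Var}\Big(\sum_ix_iy_{i,t}\,\Big|\,\mathcal F_{t-1}\Big)\ge(\log2)^2\sum_ix_i^2\,v(\lambda_{i,t}). \tag{S-6}$$

### S.3 Identifiability

**Proof of Proposition 2.** (a) Put $h=\theta-\theta_0$ and $\Delta_t=\eta_t(\theta)-\eta_t(\theta_0)$. Subtracting the two recursions gives
$$Z_th=\Delta_t-\sum_jA_j(\theta)\Delta_{t-j}.$$
The spectral norms of the $W^{(\ell)}$ are bounded, and $\|\Delta_{i,t}\|_2\le C|h|$. Hence $c|h|^2\le C\operatorname{avg}\mathbb E\Delta_{i,t}^2+C|h|^2/T$.

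(b) Write $Z_th=h_0\mathbf 1_p+A_h\eta_{t-1}+B_hu_{t-1}$, and put $\mathcal V(\xi)=p^{-1}\mathbb E|\xi-\mathbb E\xi|^2$. Proposition 1 gives $\mathbb Ev(\lambda_{i,t})\ge c$. By (S-6),
$$\mathcal V(Z_th)\ge c|B_h|^2/p\ge c|h_\beta|^2,\qquad\mathcal V(A_h\eta_{t-1})\ge c|A_hB_1|^2/p\ge c|h_\alpha|^2.$$
Also $\mathcal V(A_h\eta_{t-1})\le2\mathcal V(Z_th)+C|h_\beta|^2$. Therefore $\mathcal V(Z_th)\ge c(|h_\alpha|^2+|h_\beta|^2)$.

Together with $h_0^2\le2\mathbb E|Z_th|^2/p+C(|h_\alpha|^2+|h_\beta|^2)$, this proves the claim. The argument of (a), applied to centred variables, gives (A3′).

On the grid, inspection of the entries at distances 2, 1 and 0 shows that $I,W^{(1)},(W^{(1)})^2$ are uniformly independent. Multiplication by a non-zero polynomial is injective, so $B_1$ and $W^{(1)}B_1$ are uniformly independent too. ∎

### S.4 Asymptotic Properties of the QMLE

We prove Theorems 1 and 2 together. Let $Q$ be $\tilde Q$ without tildes, and let $h=\theta-\theta_0$.

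**Step 1: consistency.** For positive $\lambda,\lambda^*$,
$$\lambda^*-\lambda-\lambda\log(\lambda^*/\lambda)\ge(\sqrt{\lambda^*}-\sqrt\lambda)^2\ge w(\eta^*-\eta)^2. \tag{S-7}$$
Here $1/w=4\max(\lambda,\lambda^*)$ in the linear model and $1/w=4\max(1/\lambda,1/\lambda^*)$ in the log-linear model.

Take $\lambda=\lambda_{i,t}$ and $\lambda^*=\lambda_{i,t}(\theta)$. Then $\mathbb E(1/w)\le C$ and $\|\eta^*-\eta\|_4\le C|h|$. By (S-5) with small $\epsilon$, and (A3),
$$\mathbb EQ(\theta_0)-\mathbb EQ(\theta)\ge c|h|^2.$$
Letting $h\to0$ gives $H\succeq cI$, and Lemma S.1 gives $|H|\le C$.

Since $\tilde Q(\hat\theta)\ge\tilde Q(\theta_0)$, we obtain $c|\hat\theta-\theta_0|\le\sup_\theta|\partial(\tilde Q-\mathbb EQ)|$. By Lemma S.1,
$$\|\hat\theta-\theta_0\|_k\le C_kT^{-1/2}\qquad\text{for all }k.$$
The Borel–Cantelli lemma gives strong consistency.

**Step 2: expansion.** Write $\partial\tilde Q(\theta_0)=\bar s+\mathcal T$, where $\bar s=n^{-1}\sum_{t>m}s_t$. The $s_t$ are martingale differences. By (S-4) and Lemma S.1,
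$$\|\bar s\|_2\le C\sqrt{\kappa/(pT)},\qquad\|\mathcal T\|_2\le C\rho^m/T.$$
With probability tending to one, $\hat\theta$ is interior, and then
$$\bar s+\mathcal T=\bar H(\hat\theta-\theta_0), \tag{S-8}$$
where $\bar H$ is the average of $-\partial^2\tilde Q$ along the segment from $\theta_0$ to $\hat\theta$. Lemma S.1 and Step 1 show that $\bar H-H$ and $\hat H-H$ are $O_P(T^{-1/2})$. This gives the rate in Theorem 1, and
$$\sqrt n(\hat\theta-\theta_0)=\sqrt nH^{-1}\bar s+O_P\big(\sqrt{\kappa/(pT)}+\rho^m/\sqrt T\big). \tag{S-9}$$
Under (C1) and (C2), the remainder is $o_P(\sqrt\omega)$.

**Step 3: central limit theorem.** We may assume $\epsilon\le1$ in (C1). Put $\Lambda=\kappa/(p\omega)$ and $\xi_t=\Omega^{-1/2}LH^{-1}s_t$. Then $n^{-1}\sum_t\mathbb E\xi_t\xi_t'=I$, and $\xi_t/\sqrt\Lambda$ is regular by (S-4).

Split according to whether $|\xi_t|^2\le\Lambda T^{\epsilon/2}$. For large $k$,
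$$\mathbb E|\xi_t|^4\le\Lambda T^{\epsilon/2}\mathbb E|\xi_t|^2+C_k\Lambda^2T^{-(k-4)\epsilon/4},\qquad\text{so}\qquad\sum_t\mathbb E|\xi_t|^4\le CT^{2-\epsilon/2}.$$
In particular, $\mathbb E\max_t|\xi_t|^2/n\to0$.

Apply (S-2) to $\zeta_t=\xi_t\xi_t'$. For each $d$, the terms of the inner sum are orthogonal. We bound them both by $\|\zeta_t\|_2$ and by regularity. For some $\rho_*<1$, this gives
$$\Big\|\sum_t(\zeta_t-\mathbb E\zeta_t)\Big\|_2\le C\sum_{d\ge0}\min\big(T^{1-\epsilon/4},\,T^{3/2}\rho_*^d\big)\le CT^{1-\epsilon/4}\log T.$$
Thus $n^{-1}\sum_t\xi_t\xi_t'\to I$ in probability.

A martingale difference array is asymptotically standard normal if its largest term tends to zero in $L^2$ and its sum of squares tends to one in probability (Hall and Heyde, 1980, Theorem 3.2). By the Cramér–Wold device, $n^{-1/2}\sum_t\xi_t\xrightarrow{D}\mathcal N(0,I)$. With (S-9), this proves the first claim of Theorem 2.

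**Step 4: variance estimation.** By Lemma S.1 and Step 2,
$$\frac1n\sum_t|\tilde s_t(\hat\theta)-s_t|^2=O_P\Big(\frac\kappa{pT}+\frac{\rho^{2m}}T\Big). \tag{S-10}$$
Put $\hat\xi_t=\Omega^{-1/2}L\hat H^{-1}\tilde s_t(\hat\theta)$. We have $\hat H^{-1}-H^{-1}=O_P(T^{-1/2})$ and $n^{-1}\sum_t|s_t|^2=O_P(\kappa/p)$. Hence
$$\frac1n\sum_t|\hat\xi_t-\xi_t|^2=O_P\Big(\frac\Lambda T+\frac{\rho^{2m}}{T\omega}\Big)=o_P(1).$$
Therefore $\Omega^{-1/2}\hat\Omega\Omega^{-1/2}=n^{-1}\sum_t\hat\xi_t\hat\xi_t'\to I$ in probability. Theorem 2 follows.

**Step 5: the uniform statement.** Since $\kappa\le p$, the $s_t$ are regular. So $\Sigma$ is bounded, and Lemma S.1 with (S-10) gives $\hat\Sigma-\Sigma\to0$ in probability.

Pass to a subsequence along which $\Sigma\to\Sigma_\infty$, and fix $x\in\mathbb R^K$. If $x'\Sigma_\infty x>0$, Theorem 2 applies with $L=x'$. Otherwise (S-9) gives $\sqrt n\,x'(\hat\theta-\theta_0)\to0$ in probability. Hence $\sqrt n(\hat\theta-\theta_0)\xrightarrow{D}\mathcal N(0,\Sigma_\infty)$ along the subsequence. Every subsequence has a further subsequence of this kind, which proves Theorem 1. ∎

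**Proof of Corollary 1.** Let $|h|=1$. By (S-6),
$$h'Gh\ge\frac cp\operatorname{avg}\mathbb E\,v(\lambda_{i,t})(h'g_{i,t})^2.$$
Apply (S-5) with $w=v(\lambda_{i,t})/\lambda_{i,t}$ and $x=\sqrt{\lambda_{i,t}}\,h'g_{i,t}$. By Proposition 1, $\mathbb P(w<\epsilon)\to0$ uniformly as $\epsilon\to0$. Also $\operatorname{avg}\mathbb Ex^2=h'Hh\ge c$. Thus $G\succeq(c/p)I$ and $\omega\ge c/p$. ∎

### S.5 Sharpness

**Proof of Theorem 3.** Write $\delta$ for the intercept, $A=A_1$ and $\alpha=\alpha_{10}$, which is positive by (A2). A subscript $\delta$ denotes the corresponding component of the score. At $\theta_0$ we have $\tilde\lambda_t-\lambda_t=A^t\varepsilon_0$ and $\partial\tilde\lambda_t/\partial\delta=d_t\mathbf 1_p$, with deterministic $d_t\ge1$. Thus
$$\mathbb E\tilde s_{t,\delta}=-\frac{d_t}p\sum_{i,j}(A^t)_{ij}\,\mathbb E\frac{\varepsilon_{j,0}}{\tilde\lambda_{i,t}}.$$

Condition on all noise variables except $N_{j,0}$. Then $Y_{j,0}$ is Poisson with mean $\lambda_{j,0}$, and $\tilde\lambda_{i,t}=F(Y_{j,0})$ for some function $F$. All coefficients are non-negative and the counting processes are non-decreasing, so $F(y+1)\ge F(y)+(A^t)_{ij}$. The Poisson summation by parts identity gives
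$$-\mathbb E\frac{\varepsilon_{j,0}}{\tilde\lambda_{i,t}}=\mathbb E\,\lambda_{j,0}\Big\{\frac1{F(Y_{j,0})}-\frac1{F(Y_{j,0}+1)}\Big\}\ge0.$$
For $j=i$ we have $(A^t)_{ii}\ge\alpha^t$. The right side is then at least $\delta\alpha^t\,\mathbb E(1+\tilde\lambda_{i,t})^{-2}\ge c\alpha^t$. Hence $\mathbb E\tilde s_{t,\delta}\ge c\alpha^{2t}$ for all $t\ge1$, and
$$\mathbb E\mathcal T_\delta\ge c\,\alpha^{2m}/T. \tag{S-11}$$

(a) Sufficiency follows from Corollary 1. Conversely, suppose that the stated convergence holds. Under independence $\Sigma=H^{-1}/p$. By (S-8),
$$H_{\delta\delta}^{-1/2}\big\{\sqrt{pT}\,\bar s_\delta+\sqrt{p/T}\;T\mathcal T_\delta\big\}\xrightarrow{D}\mathcal N(0,1).$$
The first term in braces is centred and bounded in $L^2$. The variable $T\mathcal T_\delta$ is bounded in $L^2$ and has mean at least $c$.

Suppose that $p/T\to\infty$ along a subsequence. The Paley–Zygmund inequality gives $\mathbb P(T\mathcal T_\delta>c/2)\ge c'>0$, which contradicts tightness. Suppose instead that $p/T$ has a finite positive limit along a subsequence. Then the displayed variable is uniformly integrable and its mean is bounded away from zero, which is again a contradiction. So $p/T\to0$.

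(b) By (S-8), the stated rate implies that $\sqrt{pT}(\bar s_\delta+\mathcal T_\delta)$ is tight. The locations are now i.i.d., so $\bar s_\delta+\mathcal T_\delta$ is an average of $p$ independent variables, each of variance $O(1/T)$. The tight sequence thus has bounded variance, and therefore bounded mean. By (S-11), $\sqrt{p/T}\,\alpha^{2m}=O(1)$.

(c) Take the linear model $\lambda_{i,t}=\delta$, with $p=T$ and $m=0$. Let each draw from the copula be comonotone with probability $1/p$, and have independent components otherwise. Condition (D) holds with $M$ recording the types of the draws and the comonotone values. Corollary 1 and $\kappa=p$ give $\kappa/(p\omega)=O(T)$.

With probability tending to one, the QMLE is the overall sample mean. Moreover $\Sigma=\operatorname{Var}(\bar Y_t)$, where $\bar Y_t=p^{-1}\sum_iY_{i,t}$.

Let $J$ be the index of the first comonotone draw, so that $\mathbb P(J=l)\le1/p$. Couple two locations with an independent pair that shares their first $J-1$ waiting times. Given $J=l$, every count is marginally Poisson with mean $\delta$, and the two pairs of counts differ with probability at most $2\mathbb P(N(\delta)\ge l-1)$. By the Cauchy–Schwarz inequality,
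$$|\operatorname{Cov}(Y_{1,t},Y_{2,t})|\le\frac Cp\sum_{l\ge1}\mathbb P(N(\delta)\ge l-1)^{1/2}\le\frac Cp.$$
Hence $T\Sigma\le C$.

With probability $e^{-\delta}/T$, the first draw is comonotone and its waiting time exceeds $\delta$, so that $\bar Y_t=0$. The $T$ i.i.d. summands $(\bar Y_t-\delta)/\sqrt{T\Sigma}$ have variance $1/T$, and each has modulus at least $c$ with probability at least $c/T$. Lindeberg's condition fails. By Feller's converse, their sum does not converge to $\mathcal N(0,1)$. ∎

### S.6 Inhomogeneous intercepts

**Proof of Theorem 4.** Lemma S.1 and its proof apply to the predictor $b_i+f_{i,t}(\theta)$ on $\Theta\times\mathcal B$. We have $\mathbb EV_{i,t}=0$ and
$$H=\frac1p\sum_i\mathbb E\,\lambda_{i,t}^{\mp1}(\dot f_{i,t}-a_i)(\dot f_{i,t}-a_i)',$$
with exponent $-1$ in the linear model and $+1$ in the log-linear model. So (A3′) and (S-5) give $H\succeq cI$. Statement (S-4) and Corollary 1 follow as before.

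**Preliminary estimators.** Let $Q_i$ be the average quasi-log likelihood of location $i$ on $I_1$, and put
$$\zeta_i=\sup_{\Theta\times\mathcal B}|\partial(\tilde Q_i-\mathbb EQ_i)|.$$
Then $\|\zeta_i\|_k\le C_km^{-1/2}$. For a candidate $(\theta,b^*)$, put
$$\sigma_i=|\theta-\theta_0|+|b_i^*-b_i|,\qquad\Delta_i=b_i^*-b_i+f_{i,t}(\theta)-f_{i,t}(\theta_0).$$
We have $\|\Delta_i\|_4\le C\sigma_i$ and $|b_i^*-b_i|^2\le2\mathbb E\Delta_i^2+C|\theta-\theta_0|^2$. With (A3′), this gives $\sum_i\mathbb E\Delta_i^2\ge c\sum_i\sigma_i^2$.

By (S-7) and (S-5), $\sum_i\mathbb EQ_i$ at the candidate is smaller than at the true value by at least $c\sum_i\sigma_i^2$. At the maximiser, therefore, $c\sum_i\sigma_i^2\le\sum_i\zeta_i\sigma_i$. It follows that
$$\|\check\theta-\theta_0\|_k\le C_km^{-1/2}.$$

Lemma S.1 and the mean value theorem give the same bound for $\check b_i-b_i$, and then for $\check a_i-a_i$. For the latter, Jensen's inequality bounds the reciprocal of the mean weight by the mean of the reciprocals. Consequently, with $\bar V_i=n^{-1}\sum_{I_2}\check V_{i,t}$,
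$$\|\check V_{i,t}-V_{i,t}\|_k\le C_km^{-1/2}\quad(t\in I_2),\qquad\|\bar V_i\|_k\le C_km^{-1/2}. \tag{S-12}$$

**Estimating function.** Replacing $\tilde R$ by $R$ changes $\Psi(\theta_0)$ by $O(\rho^m/T)$ in $L^2$. After this replacement the intercepts cancel, leaving
$$\frac1n\sum_{t\in I_2}s_t+\frac1n\sum_{t\in I_2}\frac1p\sum_i(\check V_{i,t}-V_{i,t})e_{i,t}-\frac1m\sum_{t\in I_3}\frac1p\sum_i\bar V_ie_{i,t}.$$
In each of the last two sums, the weights of $e_{i,t}$ are $\mathcal F_{t-1}$-measurable. Both sums are therefore martingales, and no bias of order $1/T$ arises. By (S-3) and (S-12),
$$\Psi(\theta_0)=\frac1n\sum_{t\in I_2}s_t+O_P\big(\sqrt{\kappa/p}\,/m+\rho^m/T\big). \tag{S-13}$$

Lemma S.1 and (S-12) also give $-\partial\Psi(\theta_0)=H+O_P(m^{-1/2})$ and $\sup_\theta|\partial^2\Psi|=O_P(1)$. Hence, with probability tending to one, $\theta\mapsto\theta+H^{-1}\Psi(\theta)$ is a contraction of the ball of radius $2T^{-1/4}$ about $\theta_0$ into itself. Its fixed point is the only zero of $\Psi$ in that ball, and lies at distance $O_P(|\Psi(\theta_0)|)=O_P(T^{-1/2})$ from $\theta_0$. Since $\check\theta-\theta_0=o_P(T^{-1/4})$, this zero equals $\hat\theta$ with probability tending to one.

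A Taylor expansion and (S-13) now give
$$\sqrt n(\hat\theta-\theta_0)=n^{-1/2}\sum_{t\in I_2}H^{-1}s_t+O_P\big(\sqrt{\kappa T/p}\,/m+\rho^m/\sqrt T\big).$$
The remainder is $o_P(\sqrt\omega)$, by (C2) and because $\sqrt{\Lambda T}/m\le CT^{-\epsilon/2}\log T$. Step 3 of Section S.4 applies unchanged.

**Variance estimation.** The term $p^{-1}\sum_i\check V_{i,t}\,m^{-1}\sum_{s\in I_3}e_{i,s}$ is a martingale sum in $s$, with $L^2$-norm $O(\sqrt{\kappa/(pm)})$. Together with (S-3) and (S-12), this yields
$$\frac1n\sum_{t\in I_2}|\psi_t(\hat\theta)-s_t|^2=O_P\Big(\frac\kappa{pm}+\frac{\rho^{2m}}T\Big),\qquad\hat H-H=O_P(m^{-1/2}).$$
Since $\Lambda/m\to0$, Step 4 applies as well. ∎

### S.7 Few observation times

**Proof of Theorem 5.** We use the characterisation of mixed normality by local invariance of the law of the information; see Le Cam and Yang (2000, Chapter 6). Put
$$S=\sqrt{pT}\,\bar s,\qquad J=\operatorname{avg}\lambda_{i,t}g_{i,t}g_{i,t}',\qquad\theta_h=\theta_0+h/\sqrt{pT}.$$
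The pair $(S,J)$ is tight.

The matrix $J$ is the average of the outer products of the rows $Z_{i,t}$ of $Z_t$, with weights $w_{i,t}=\lambda_{i,t}^{\mp1}$. Hence
$$J\succeq\epsilon\Big\{\frac1{pT}\sum_tZ_t'Z_t-\operatorname{avg}|Z_{i,t}|^2\,\mathbb 1(w_{i,t}<\epsilon)\,I\Big\}.$$
The last average has expectation tending to zero uniformly as $\epsilon\to0$. So $J^{-1}=O_P(1)$.

The Hessian of $-Q$ at $\theta_0$ differs from $J$ by an average of $pT$ uncorrelated centred terms, and the third derivatives are bounded in $L^1$. Thus, uniformly for bounded $h$,
$$pT\{Q(\theta_h)-Q(\theta_0)\}=h'S-\tfrac12h'Jh+o_P(1). \tag{S-14}$$
The function $Q$ is concave because $q=0$. It follows that $\sqrt{pT}(\hat\theta-\theta_0)=J^{-1}S+o_P(1)$ and $\hat H-J=o_P(1)$.

Let $P_h$ be the law of the data when the observations up to time $0$ are unchanged and $\theta_h$ is used from time $1$ on. By independence, (S-14) is the log-likelihood ratio of $P_h$ to $P_0$. The moment bounds of Section S.1 also hold under $P_h$. The Kullback–Leibler divergence of $P_h$ from $P_0$ is therefore $O(|h|^2)$, so $P_h$ is contiguous to $P_0$.

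Drive both processes by the same noise. Inequality (S-1) then holds with an additional term $C|h|/\sqrt{pT}$, so $\sup_tD_t\to0$. By the moment bounds, the values of $J$ computed from the two data sets differ by $o_P(1)$.

Along a subsequence, let $(S,J)\xrightarrow{D}(S_\infty,J_\infty)$ under $P_0$. By the coupling, $J$ has the same limit law under $P_h$. Le Cam's third lemma gives
$$\mathbb E\big[F(J_\infty)\exp(h'S_\infty-\tfrac12h'J_\infty h)\big]=\mathbb EF(J_\infty)$$
for all $h$ and all bounded continuous $F$. Hence the conditional law of $S_\infty$ given $J_\infty$ is $\mathcal N(0,J_\infty)$. So $J^{-1/2}S\xrightarrow{D}\mathcal N(0,I)$ along every such subsequence, which proves the theorem. ∎
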